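\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\renewcommand{\o}{\omega}
\renewcommand{\k}{\kappa}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\rule{2mm}{2mm}\medskip}
\newenvironment{pfn}{\noindent{\sc Proof}}{\rule{2mm}{2mm}\medskip}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}

\title{Solutions to the nonlinear Schr\"odinger equation \\ with large momentum along curves and submanifolds}
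\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\sc abstract}. We construct complex solutions of $-\e^2\Delta\psi+V\psi=|\psi|^{p-1}\psi$ which concentrate along a submanifold as $\e\to0$ and have a rapidly oscillating phase. Without symmetry, such solutions were known for curves, small momentum and a sequence of values of $\e$. We allow any dimension, and any momentum for which the limit problem is elliptic. We obtain solutions for all $\e$ outside a very thin set, for almost every potential in an explicit one-parameter family. The same holds for the given potential if the momentum is small or a transversality condition is satisfied. We also give conditions for existence at \emph{every} small $\e$. In particular, if $V$ is constant or $p=\frac{n+2}{n-2}$, each non-degenerate simple closed geodesic of the metric $Vg$ carries solutions with arbitrary momentum for all small $\e$.

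\bigskip
\centerline{\bf AMS subject classification: 35B25, 35B34, 35J61, 35Q55, 81Q20}

\section{Introduction}

This paper is about concentration phenomena for the equation
\begin{equation}\label{eq:pe}
 S_\e(\psi):=-\e^2\Delta_g\psi+V(x)\psi-|\psi|^{p-1}\psi=0\qquad\hbox{on }M.
\end{equation}
Here $(M,g)$ is a compact $n$-dimensional manifold or the Euclidean space $\R^n$, $V$ is smooth and bounded with $\inf V>0$, $p>1$, and $\psi$ is complex-valued. Solutions are standing waves of the nonlinear Schr\"odinger equation, with $\e$ in the role of the Planck constant. We want them to concentrate, as $\e\to0$, along a closed connected embedded submanifold $K$ of dimension $k\in\{1,\dots,n-1\}$. We assume throughout that
$$
 \beta:=\frac{p+1}{p-1}-\frac N2>0,\qquad N:=n-k.
$$
This means that $p$ is subcritical in $\R^N$, so that $-\Delta U+U=U^p$ has a positive radial solution $U$ in $\R^N$ which decays at infinity.

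Ambrosetti, Malchiodi and Ni \cite{amn} conjectured that positive solutions concentrate on the non-degenerate critical points of $\int_KV^\beta$. This was proved in \cite{dkw} for plane curves, in \cite{mmm1,mm2} for all curves, in \cite{wwy} for hypersurfaces, and in \cite{msy} in general. In all these works $\e$ has to avoid certain resonant values. A gap condition of this kind is still present in recent papers such as \cite{dwy}.

Solutions with an oscillating phase were found in \cite{dap} under cylindrical symmetry. The symmetry was removed by Mahmoudi, Malchiodi and Montenegro \cite{mmm1,mm2}, whose work is our starting point and, to our knowledge, the best result on this problem. Their theorem (\cite{mm2}, Theorem 1.1) has three restrictions: $K$ is a curve, the momentum is small, and $\e$ runs through a sequence. In Remark 1.2 of \cite{mmm1} they suggest that the smallness could be relaxed, and they do not expect their proof to reach all values of $\e$. We address all three restrictions.

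\medskip
\noindent We first describe the profile. A \emph{pair} $(K,\o)$ consists of a submanifold as above and a closed $1$-form $\o$ on it, the \emph{momentum}. We write locally $\o=df$, and put
$$
 \k=(V+|\o|^2)^{\frac12},\qquad m=|\o|/\k\in[0,1).
$$
For $x\in K$ and $y$ in the normal space $N_xK$ we set
\begin{equation}\label{eq:prof}
 \Psi_\e[K,\o](\exp_xy)=e^{if(x)/\e}\,\k(x)^{\frac2{p-1}}\,U\big(\k(x)y/\e\big),
\end{equation}
cut off at a fixed small distance from $K$. This function is single-valued when the periods of $\o$ lie in $2\pi\e\Z$. We then call the class $[\o]\in H^1(K;\R)$ \emph{admissible} (for $\e$). To leading order, the energy of \eqref{eq:prof} is a multiple of
$$
 \cE(K,\o)=\int_K(V+|\o|^2)^\beta .
$$
Let $\II$ be the second fundamental form of $K$ and ${\bf H}$ its trace. A pair is \emph{critical} for $\cE$, with $[\o]$ fixed, when
\begin{equation}\label{eq:euler}
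 {\rm div}\,(\k^{2\beta-2}\o)=0,\qquad \beta\n^NV+2\beta\,\II(\o,\o)=\k^2{\bf H}.
\end{equation}
The second variation is an operator $\fJ$ acting on couples $X=(\Phi,\varphi)$, where $\Phi$ is a normal section and $\varphi$ is a variation of the phase. We call the pair \emph{non-sonic} if $\fJ$ is elliptic. For $k=1$ this means that $2\beta m^2\ne1$ and $2(1-\beta)m^2\neq1$ everywhere. For $k\ge2$ it means that $2\max\{\beta,1-\beta\}m^2<1$. We call the pair \emph{non-degenerate} if the kernel of $\fJ$ consists only of the constant phases.

For $k=1$, \eqref{eq:euler} gives $\o=\mathcal A\k^{2-2\beta}ds$, where $\mathcal A$ is the constant assumed small in \cite{mm2}. The stationarity and non-degeneracy conditions of that paper are the above ones, after elimination of the phase.

From now on $(K,\o)$ is a non-sonic, non-degenerate critical pair, and $a_0=[\o]$. It belongs to a smooth family of critical pairs $(K_a,\o_a)$ with $[\o_a]=a$ near $a_0$. We use the following terms.
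\begin{itemize}
\item An admissible class $a$ is \emph{realized} if \eqref{eq:pe} has a solution with $\|\psi-\Psi_\e[K_a,\o_a]\|_\infty\le C_0\e$, where $C_0$ is a fixed constant.
\item A pair is \emph{attained for all $\e$} if for every small $\e$ there is a solution $\psi_\e$ with $\|\psi_\e-\Psi_\e[K^\e,\o^\e]\|_\infty\to0$, where the pairs $(K^\e,\o^\e)$ have admissible classes and converge smoothly to the given one.
\item A set of values of $\e$ is \emph{negligible} if its intersection with $(0,h)$ has measure $O(h^\nu)$ for every $\nu$.
\end{itemize}

Linearizing at \eqref{eq:prof}, at tangential frequency $\xi/\e$ with $\xi\in T^*_xK$, leads to the model operator in $\R^N$
\begin{equation}\label{eq:model}
 \cL(A,B)=\begin{pmatrix}L_++A&-2B\\-2B&L_-+A\end{pmatrix},\qquad A=\frac{|\xi|^2}{\k^2},\quad B=\frac{\la\o,\xi\ra}{\k^2},
\end{equation}
where $L_+=-\Delta+1-pU^{p-1}$ and $L_-=-\Delta+1-U^{p-1}$. Given a smooth family of parameterizations $K\to K_a$, let $A_t,B_t$ be the values of $A,B$ for the pair $(K_{ta_0},\o_{ta_0})$ and the covector $t\xi$. This describes what happens when $\e$ is multiplied by $t$ and the winding numbers of the phase are kept fixed. Our transversality condition is:
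\begin{itemize}
\item[(T)] for some family of parameterizations and all $\xi\ne0$, the form $\pa_t\cL(A_t,B_t)|_{t=1}$ is definite on $\ker\cL(A_1,B_1)$. Its sign may depend on $(x,\xi)$.
\end{itemize}
Finally, let $W$ be any smooth compactly supported function with
\begin{equation}\label{eq:W}
 W=\k^2,\qquad \beta\n^NW=\k^2{\bf H}\qquad\hbox{on }K.
\end{equation}
By \eqref{eq:euler}, the pair $(K,\o)$ is critical for each of the potentials $V+\tau W$.

\begin{thm}\label{t:main}
Let $(K,\o)$ be a non-sonic, non-degenerate critical pair of any dimension. There are a neighborhood $\cO$ of $a_0$ and $\tau_0>0$ with the following properties.

{\rm(a)} For almost every $\tau\in(-\tau_0,\tau_0)$, consider \eqref{eq:pe} with the potential $V+\tau W$. Then, for every $\e$ outside a negligible set, all admissible classes in $\cO$ are realized.

{\rm(b)} The same holds for the potential $V$ itself if {\rm(T)} is satisfied. Condition {\rm(T)} always holds when $\o=0$. When $k=1$ and $\o\ne0$, it holds if $\pa_am$, computed at fixed $f/a$, never vanishes.
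\end{thm}

\noindent Part (a) has no smallness assumption. Part (b) with $\o=0$ has no transversality assumption: near every submanifold covered by \cite{msy} it gives at least $c\,\e^{-b}$ solutions, $b=\dim H^1(K;\R)$, with momenta of size independent of $\e$ when $b\geq1$.

\medskip
\noindent We next turn to existence for every $\e$, starting with curves. Here we identify $a$ with $\int_K\o$. For $m\in[0,1)$, call $\alpha>0$ a \emph{root} if $\cL(\alpha^2,m\alpha)$ has a kernel. Call $m$ \emph{regular} if, for nearby values, the roots are analytic functions $\alpha_1(m)>\dots>\alpha_r(m)$ and the kernel has constant dimension along each of them. By Lemma \ref{l:roots}, the regular values form an open dense set. It contains an interval $[0,m_*)$ of non-sonic values on which $r=1$, where $m_*>0$ depends only on $n$ and $p$. If $m$ is regular all along $K_a$, we define the \emph{actions}
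$$
 \cS_l(a)=\int_{K_a}\k\,\alpha_l(m)\,ds,\qquad l=1,\dots,r.
$$

\begin{thm}\label{t:curves}
Let $k=1$. Suppose there is a sequence $a_j\to a_0$, possibly constant, such that $m$ is regular along $K_{a_j}$ and all the numbers $\cS_l'(a_j)$ are irrational. Then $(K,\o)$ is attained for all $\e$.
\end{thm}

\noindent For $m<m_*$, the only case left out is the one in which $\cS_1$ is affine near $a_0$ with rational slope. The hypothesis can be verified in the following situations.

\begin{cor}\label{c:geo}
{\rm(a)} Let $V$ be constant, or let $V$ be arbitrary and $p=\frac{n+2}{n-2}$. Let $\gamma$ be a non-degenerate simple closed geodesic of the metric $Vg$. Then, for every $c\in\R$, the pair $(\gamma,c\sqrt V\,ds)$ is attained for all $\e$.

{\rm(b)} Let $(\gamma,\o)$ be a critical pair with $k=1$ and $m<m_*$. Let $D\ge0$ be smooth, compactly supported and equal to ${\rm dist}(\cdot,\gamma)^2$ near $\gamma$. Then, for all $\lambda\ge0$ outside a discrete set, $(\gamma,\o)$ is attained for all $\e$ with the potential $V+\lambda D$.
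\end{cor}

\noindent In any dimension and for any non-sonic momentum, all values of $\e$ can be reached after a typical perturbation of $V$, provided $K_a$ moves off itself.

\begin{thm}\label{t:all}
Suppose there are classes $a_j\to a_0$ such that $K,K_{a_1},K_{a_2},\dots$ are pairwise disjoint. Then there are functions $W_j\in C_c^\infty(M\setminus K)$, with disjoint supports and $\sum_j\|W_j\|_{C^j}$ as small as we wish, with the following property. For almost every $\tau\in[-1,1]^{\mathbb N}$, the pair $(K,\o)$ is attained for all $\e$ with the potential $V+\sum_j\tau_jW_j$.
\end{thm}

\noindent The hypothesis holds if, in some direction of $H^1(K;\R)$, the normal velocity of $K_a$ at $a_0$ has no zeros. This is an open condition on the data.

\begin{rem}\rm
(a) One would like to know that every non-sonic, non-degenerate critical pair with $b\geq1$ is attained for all $\e$, for the given $V$ and with no other hypothesis. We prove this in the setting of Corollary \ref{c:geo} (a). In general we need a perturbation of $V$ or a condition on the resonances, and we do not know whether these can be dropped.

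(b) The results for all $\e$ use the freedom of choosing the winding number of the phase. They say nothing about real solutions at resonant values of $\e$.

(c) In \cite{mm2} the bound on $\mathcal A$ is stated to depend only on $V|_\gamma$ and $p$. The neighborhood of $0$ in Theorem \ref{t:main} (b) depends also on $\fJ^{-1}$, because the velocity of $K_a$ enters in (T).
\end{rem}

\noindent The smallness of the momentum is used in \cite{mm2} to describe the spectrum of \eqref{eq:model} by perturbation from $B=0$. We replace that description by Proposition \ref{p:ray}. It says that, whatever the kernel of $\cL(A,B)$ is, its eigenvalues cross zero with a definite sign along the rays of the $(A,B)$-plane. The function $W$ is chosen to move $(A,B)$ along these rays.

Several tools come from elsewhere. The profile, the functional $\cE$ for curves and the use of approximate solutions of arbitrary order are from \cite{mmm1}, see also \cite{msy}. Avoiding resonances by differentiating eigenvalues goes back, in this subject, to \cite{malm}; our version is an estimate of Wegner type \cite{weg}. The reduction to an operator on $K$ is a variant of the effective Hamiltonian method, see \cite{sz}. Theorem \ref{t:curves} rests on a Bohr--Sommerfeld condition. The proof of Theorem \ref{t:all} borrows the use of two independent regions from the theory of random Schr\"odinger operators \cite{vdk}.

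Section \ref{s:model} treats $\cE$ and the model operator. Approximate solutions are built in Section \ref{s:as}, and Section \ref{s:LS} solves \eqref{eq:pe} away from resonances. The theorems are proved in Sections \ref{s:pf1} and \ref{s:pf2}.

\begin{center}{\bf Notation and conventions}\end{center}

\noindent Unmarked norms and scalar products are those of $L^2$, and $\|\cdot\|_*=\|\cdot\|_{L^2}+\|\cdot\|_{L^\infty}$. We write $O(\e^\infty)$ for a quantity which is $O(\e^\nu)$ for all $\nu$. The data depend on finitely many parameters, namely $a$ and possibly $\tau$, which range in a small neighborhood of a base value. All constructions are smooth, and all estimates uniform, in these parameters.

We use the standard calculus of semiclassical pseudodifferential operators on vector bundles over $K$, see \cite{zw}: composition, $L^2$ bounds, microlocal inverses, functional calculus and the G\aa rding inequality. Symbols have expansions in powers of $\e$. A \emph{cutoff} is a self-adjoint operator with scalar, compactly supported principal symbol.

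\section{The reduced functional and the model operator}\label{s:model}

This section contains the variation formulas for $\cE$ and the spectral information on \eqref{eq:model} needed later.

\subsection{First and second variation}

The variation $X=(\Phi,\varphi)$ moves $x\in K$ to $\exp_x\Phi(x)$ and replaces $\o$ by $\o+d\varphi$. To first order, the induced metric changes by $-2\la\II,\Phi\ra$. Hence the gradient of $\cE$ is
\begin{equation}\label{eq:grad}
 \cE'=\Big(\k^{2\beta-2}\big(\beta\n^NV+2\beta\,\II(\o,\o)-\k^2{\bf H}\big),\ -2\beta\,{\rm div}(\k^{2\beta-2}\o)\Big).
\end{equation}
Derivatives of $\Phi$ enter the metric, at second order, through $\la\n\Phi,\n\Phi\ra$. So the principal symbol of the self-adjoint operator $\fJ$ is
$$
 \k^{2\beta-2}\big(\k^2|\xi|^2-2\beta\la\o,\xi\ra^2\big)\,{\rm Id}\ \oplus\ 2\beta\k^{2\beta-4}\big(\k^2|\xi|^2-2(1-\beta)\la\o,\xi\ra^2\big).
$$
This gives the non-sonic conditions stated above. For a non-sonic, non-degenerate pair, the range of $\fJ$ consists of the couples whose second component has zero mean. The second component of \eqref{eq:grad} always has zero mean. The implicit function theorem and elliptic regularity thus give the family $(K_a,\o_a)$, which depends smoothly on $a$ and on the parameters in the potential.

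\subsection{Spectral properties of the model operator}

We recall the following facts, see \cite{kwo,wei,cgnt}. The operator $L_-$ is non-negative, with kernel spanned by $U$. The operator $L_+$ has exactly one negative eigenvalue $-\lambda_0$, which is simple, and its kernel is spanned by the $\pa_jU$. Moreover $U'/U\to-1$ at infinity. With $\tilde U=\frac{U}{p-1}+\frac12z\cdot\n U$, direct computation and the Pohozaev identity give
\begin{equation}\label{eq:id}
\begin{gathered}
 L_+U=-(p-1)U^p,\qquad L_+\tilde U=-U,\qquad L_-(z_jU)=-2\pa_jU,\\
 \la\tilde U,U\ra=\tfrac{\beta-1}2\|U\|^2,\qquad \|\pa_jU\|^2=\tfrac1{2\beta}\|U\|^2.
\end{gathered}
\end{equation}
In \eqref{eq:model} we have $B^2\le m^2A$. The essential spectrum of $\cL(A,B)$ therefore starts at $1+A-2|B|\ge1-m^2>0$. Notice also that $\cL(A,-B)$ is conjugate to $\cL(A,B)$.

\begin{pro}\label{p:ray}
Let $A>0$ and $B^2<A$. On $\ker\cL(A,B)$, the form $\mathcal D=\pa_t\cL(tA,tB)|_{t=1}$ is positive definite if $A>2|B|$ and negative definite if $A\le2|B|$.
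\end{pro}

\begin{pf}
The operator is real, so it is enough to consider a real element $(u,v)\neq0$ of the kernel. Then
$$
 \mathcal D(u,v)=A(\|u\|^2+\|v\|^2)-4B\la u,v\ra=-\la L_+u,u\ra-\la L_-v,v\ra .
$$
The first expression is positive if $A>2|B|$.

Suppose $A\le2|B|$. Testing the two equations with $U$ we find
$$
 -(p-1)\la u,U^p\ra+A\la u,U\ra=2B\la v,U\ra,\qquad A\la v,U\ra=2B\la u,U\ra .
$$
Hence $u$ is orthogonal to $h=(p-1)U^p+\mu U$, where $\mu=4B^2/A-A\in[0,4)$. By \eqref{eq:id}, the function $Z=U+\mu\tilde U$ satisfies $L_+Z=-h$, and $(p-1)\la U^p,\tilde U\ra=\|U\|^2$. Therefore
$$
 \la L_+Z,Z\ra=-(p-1)\int U^{p+1}-\Big(2\mu+\frac{\beta-1}2\mu^2\Big)\|U\|^2<0,
$$
because $\beta>0$ and $0\le\mu<4$. Since $\la L_+Z,u\ra=0$ and $L_+$ has only one negative eigenvalue, we get $\la L_+u,u\ra\ge0$. Thus $\mathcal D(u,v)\le0$.

If equality holds, then $v=cU$, and the second equation gives $2Bu=cAU$. As $u$ is orthogonal to the positive function $h$, we obtain $c=0$ and $(u,v)=0$, a contradiction.
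\end{pf}

\noindent The next lemma is needed only for curves. We write $\cL_m(\alpha)=\cL(\alpha^2,m\alpha)$.

\begin{lem}\label{l:roots}
{\rm(a)} If $m_0$ is non-sonic, then $\cL_m(\alpha)$ is invertible for $(\alpha,m)$ near $(0,m_0)$ with $\alpha\ne0$.

{\rm(b)} The regular values are open and dense in $[0,1)$. They include an interval $[0,m_*)$ of non-sonic values on which $r=1$. There $\alpha_1$ is the restriction of an even analytic function, and $\alpha_1^2\ge\lambda_0$.

{\rm(c)} If $m$ is regular, then $\pa_\alpha\cL_m$ is definite on $\ker\cL_m(\alpha_l(m))$.
\end{lem}

\begin{pf}
(a) We reduce to the kernel of $\cL_m(0)$, with basis $(\pa_jU,0)$, $(0,U)$. The term of order $\alpha$ vanishes. The term of order $\alpha^2$ is diagonal by symmetry, and by \eqref{eq:id} its entries are
\begin{align*}
 \|\pa_jU\|^2-4m^2\la L_-^{-1}\pa_jU,\pa_jU\ra&=\big(\tfrac1{2\beta}-m^2\big)\|U\|^2,\\
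 \|U\|^2-4m^2\la L_+^{-1}U,U\ra&=\big(1-2(1-\beta)m^2\big)\|U\|^2.
\end{align*}
They do not vanish at $m_0$.

(b) For large $\alpha$ the operator is positive. So, by (a), for $m$ near a non-sonic value the roots lie in a compact subset of $(0,\infty)$. Locally they are the zeros of the determinant of an analytic symmetric matrix. By the analytic Fredholm theorem, this determinant does not vanish identically in $\alpha$. By the Weierstrass preparation theorem, outside a discrete set of values of $m$ its distinct real zeros are analytic functions of $m$. Along each of them the rank is constant outside another discrete set. This proves density, and openness is clear.

At $m=0$ the only root is $\sqrt{\lambda_0}$, its kernel is one-dimensional, and $\pa_\alpha\cL_0>0$. The implicit function theorem gives $m_*$ and the even function $\alpha_1$. Finally, the bottom of the spectrum of $\cL_m(\alpha)$ is at most $\alpha^2-\lambda_0$, and it is positive for large $\alpha$. Hence there is a root with $\alpha^2\ge\lambda_0$.

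(c) Differentiating along the root, we see that the form $\alpha_l'\pa_\alpha\cL_m+\pa_m\cL_m$ vanishes on the kernel. Since $\alpha\pa_\alpha\cL_m+m\pa_m\cL_m=2\mathcal D$, on the kernel we have $(\alpha_l-m\alpha_l')\pa_\alpha\cL_m=2\mathcal D$. We conclude by Proposition \ref{p:ray}.
\end{pf}

\section{Approximate solutions}\label{s:as}

In this section we solve \eqref{eq:pe} to all orders in $\e$. We first expand around an arbitrary pair, and choose the pair afterwards. This order of the steps also yields approximate Jacobi fields.

Let $(K,\o)$ be any pair. We use the coordinates $x\in K$ and $Y=y/\e\in N_xK$. At the point $\exp_xy$, the tangential part of the inverse metric is $g^{-1}+2\la\II,y\ra+O(|y|^2)$, and the volume element is $1-\la{\bf H},y\ra+O(|y|^2)$. Therefore
\begin{align}\label{eq:exp}
 e^{-if/\e}S_\e(e^{if/\e}u)&=-\Delta_Yu+\k^2u-|u|^{p-1}u\\
 &+\e\big[\la{\bf H},\n_Yu\ra+\la\n^NV+2\,\II(\o,\o),Y\ra u-2i\n_\o u-i({\rm div}\,\o)u\big]+\cdots\nonumber
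\end{align}
Here $\n_\o$ is the horizontal derivative in the direction dual to $\o$. The omitted terms are linear differential operators with coefficients polynomial in $Y$. The expansion involves $\o$ but not $f$, so it makes sense whether or not $[\o]$ is admissible.

Put $u_0=\k^{2/(p-1)}U(\k Y)$. Let $\mathcal C$ be the class of smooth functions each of whose derivatives is $O((1+|Y|)^du_0)$ for some $d$. Define
$$
 \cI_0X=-\la\Phi,\n_Yu_0\ra+i\varphi u_0 .
$$
On each fibre, the range $\mathcal K$ of $\cI_0$ is the kernel of the linearization at $u_0$ of the first line of \eqref{eq:exp}. We denote by $\cI_0^*$ the fibrewise adjoint for the real $L^2$ product.

\begin{lem}\label{l:formal}
There is a unique formal series $u=u_0+\e u_1+\cdots$, with $u_j\in\mathcal C$ fibrewise orthogonal to $\mathcal K$ for $j\geq1$, such that $R:=e^{-if/\e}S_\e(e^{if/\e}u)$ lies fibrewise in $\mathcal K$. Its coefficients depend smoothly on the pair, and
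\begin{equation}\label{eq:obs}
 \cI_0^*R=c_*\,\e\,\cE'(K,\o)+O(\e^3),\qquad c_*=\|U\|^2/(2\beta).
\end{equation}
\end{lem}

\begin{pf}
At order $\e^j$ we have to invert $L_+\oplus L_-$, in the variable $z=\k Y$, modulo its kernel. The data depend on $u_0,\dots,u_{j-1}$. They belong to $\mathcal C$, since the nonlinear terms are $u_0^p$ times polynomials in the real and imaginary parts of the quotients $u_l/u_0$. For $d\ge1$ and $|z|$ large we have $L_\pm(|z|^dU)\ge|z|^{d-1}U$. The maximum principle and interior estimates then give $u_j\in\mathcal C$.

To find the leading term of $\cI_0^*R$, we test the bracket in \eqref{eq:exp}, evaluated at $u_0$, with $-\pa_ju_0$ and with $iu_0$. By \eqref{eq:id},
$$
 \int u_0^2\,dY=\k^{2\beta-2}\|U\|^2,\qquad \int(\pa_ju_0)^2dY=\frac{\k^2}{2\beta}\int u_0^2\,dY .
$$
The two results are therefore
$$
 \Big(\tfrac12\n^NV+\II(\o,\o)-\tfrac{\k^2}{2\beta}{\bf H}\Big)_j\int u_0^2\,dY,\qquad -{\rm div}\Big(\o\int u_0^2\,dY\Big).
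$$
By \eqref{eq:grad}, these are the components of $c_*\cE'$.

Finally, \eqref{eq:exp} is invariant under $(\e,Y,u)\mapsto(-\e,-Y,\bar u)$, and this transformation changes the sign of the elements of $\mathcal K$. By uniqueness, $\cI_0^*R$ is odd in $\e$.
\end{pf}

\begin{pro}\label{p:approx}
There are pairs $(\tilde K,\tilde\o)=(K_a,\o_a)+O(\e^2)$ with $[\tilde\o]=a$, smooth in $\e$ and in the parameters, for which $R=O(\e^\infty)$. They have the following properties.

{\rm(a)} If $a$ is admissible, then for every large integer $J$ there is a function $\psi_J$ such that, for $\e$ small,
$$
 \|S_\e(\psi_J)\|_*\le C_J\e^J,\qquad\|\psi_J-\Psi_\e[K_a,\o_a]\|_\infty\le\tfrac12C_0\e .
$$

{\rm(b)} Let $\mathcal P$ be the linearization of \eqref{eq:exp} at the series $u$ of $(\tilde K,\tilde\o)$, and let $\cI_1=c_*(\cI_0^*|_{\mathcal K})^{-1}$. For every smooth $X$ there is a series $\zeta=\cI_0X+\e\zeta_1+\cdots$, with coefficients in $\mathcal C$, such that
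\begin{equation}\label{eq:jac}
 \mathcal P\zeta=\e^2\cI_1\fJ X+O(\e^3).
\end{equation}
\end{pro}

\begin{pf}
For $(K_a,\o_a)$ itself, \eqref{eq:obs} gives $\cI_0^*R=O(\e^3)$. Suppose we have reached $\cI_0^*R=\e^{j+1}G_j+O(\e^{j+2})$, with $j\geq2$. The identity $\Re\int S_\e(\psi)\overline{i\psi}=0$ holds for $\psi=e^{if/\e}u$, with $u$ truncated and cut off, and it does not require $f$ to be single-valued. Its leading term says that the second component of $G_j$ has zero mean. So we can solve $c_*\fJ X_j=-G_j$, and the variation $\e^jX_j$ removes $G_j$. Borel's lemma now gives $(\tilde K,\tilde\o)$.

For (a), we truncate $u$ at order $J$, cut it off where $|Y|$ is of order $\log^2\e$, and multiply by the phase factor. On the support we have $u_j/u_0=O(|\log\e|^{d_j})$, so the Taylor expansion of the nonlinearity is justified. The cutoff produces an error $O(\e^\infty)$. The second estimate holds because position and phase have been changed by $O(\e^2)$. The constant $C_0$ depends only on $u_1$ and $X_2$.

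For (b), we vary $(\tilde K,\tilde\o)$ by $sX$ and apply $\e\pa_s|_{s=0}$ to the identity $S_\e(e^{if/\e}u)=e^{if/\e}R$, at a fixed point of $M$. At such a point, $\pa_sy=-\Phi+O(\e|Y|)$ and $\pa_sx=O(\e|Y|)$. Hence $\e\pa_s(e^{if/\e}u)=e^{if/\e}\zeta$, with $\zeta$ as stated. Since $R=O(\e^\infty)$ at $s=0$, the right-hand side contributes only through $\pa_s(\cI_0^*R)=c_*\e\fJ X+O(\e^2)$.
\end{pf}

\section{Lyapunov--Schmidt reduction of the problem}\label{s:LS}

We now reduce the linearized operator to a pseudodifferential operator $Q$ on $K$. The low frequencies of $Q$ are controlled by $\fJ$. We show that \eqref{eq:pe} is solvable whenever the other frequencies are not resonant.

\subsection{Reduction to an operator on $K$}

Let $L_\e$ be the linearization of $S_\e$ at $\psi_J$. We identify $\C$ with $\R^2$, so that $e^{if/\e}$ acts as a rotation, and then complexify. In this way $L_\e$ is self-adjoint on $L^2(M;\C^2)$. We identify the normal bundle of $\tilde K$ with the fixed bundle $NK$ by a smooth family of isometries. For a function $w(x,z)$ on $NK$ we put
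$$
 (\cU w)(\exp_xy)=\chi(y)\,\rho^{-1/2}\,e^{if/\e}\,w(x,\k y/\e),
$$
where the geometric objects are those of $(\tilde K,\tilde\o)$. Here $\chi$ is a fixed function equal to $1$ near $y=0$ and supported in a thin tube. The factor $\rho$ is the Jacobian which makes $\cU$ isometric where $\chi=1$.

In these variables $\mathcal P$ becomes a formally symmetric series $P=\sum\e^jP_j$. Each $P_j$ has order at most two in $(\e\n_x,\pa_z)$, and its coefficients have derivatives of polynomial growth in $z$. The principal symbol $\mathsf p(x,\xi)$ is conjugate, by ${\rm diag}(1,i)$, to $\k^2\cL(A,B)$. If $a$ is admissible and $P$ is truncated at order $J$, then $L_\e\cU=\cU P+O(\e^J)$ on functions which decrease rapidly in $z$ together with their derivatives of order at most two in $(\e\n_x,\pa_z)$.

Let $\Pi$ be the orthogonal projection of $L^2(\R^N)$ onto the span of $U$, of the $\pa_jU$ and of the Hermite functions of degree at most $d$. For any $\eta>0$, if $d$ is large we have
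\begin{equation}\label{eq:comp}
 \int U^{p-1}|w|^2\le\eta\|w\|_{H^1}^2+d\,\|\Pi w\|^2 .
\end{equation}
Indeed, otherwise there would be a sequence tending weakly to zero in $H^1$ with $\int U^{p-1}|w|^2=1$, which is impossible.

The range of $\Pi$ is $O(N)$-invariant. Tensored with $\C^2$, it defines a bundle $E\to K$ of finite rank. Let $\iota$ be the restriction of $\cU$ to $L^2(K;E)$, so that $\iota^*=\Pi\,\cU^*$. We have $|\psi_J|\le CU(z)$, and $\k^2+|\xi|^2\pm2\la\o,\xi\ra=V+|\xi\pm\o|^2$. We apply \eqref{eq:comp} on each fibre, with $\eta$ small. For suitable fixed $d$ and $\Lambda$ this gives
\begin{equation}\label{eq:coer}
 L_\e+\Lambda\iota\iota^*\ge c,\qquad \mathsf p+\Lambda\Pi\ge c(1+|\xi|^2).
\end{equation}

Consider symbols with values in the linear maps from $E_x$ to the Schwartz functions of $z$. Commuting with $z_j$, $\pa_{z_j}$, $\pa_x$ and $\pa_\xi$, we see that $(\mathsf p+\Lambda\Pi)^{-1}$ takes such symbols of order $0$ to symbols of order $-2$. Since the $P_j$ are differential operators, their composition with these symbols is given by Leibniz's rule. The usual iteration then produces an operator $T$ of order $-2$ in this class, with principal symbol $(\mathsf p+\Lambda\Pi)^{-1}|_E$, such that
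$$
 (P+\Lambda\Pi)Tv=v+O(\e^\infty)\|v\|,\qquad v\in L^2(K;E).
$$
It follows that $(\Pi T)^*=T^*(P+\Lambda\Pi)T$ modulo $O(\e^\infty)$, so $\Pi T$ is symmetric to all orders. We define $Q$ as the symmetric part of $I-\Lambda\Pi T$.

The operator $Q$ is self-adjoint on $L^2(K;E)$, and $Q-I$ has order $-2$. It does not depend on $J$, and it is defined also when $a$ is not admissible. Its principal symbol is $q=I-\Lambda\Pi(\mathsf p+\Lambda\Pi)^{-1}\Pi$. The map $v\mapsto w=\Lambda(\mathsf p+\Lambda\Pi)^{-1}v$ is an isomorphism from $\ker q$ onto $\ker\mathsf p$, with inverse $\Pi$. For the derivative with respect to any variable or parameter,
\begin{equation}\label{eq:der}
 \la\dot qv,v\ra=\Lambda^{-1}\la\dot{\mathsf p}w,w\ra,\qquad v\in\ker q .
\end{equation}

\begin{lem}\label{l:red}
Let $a$ be admissible, and let $\|L_\e\phi\|\le\eta\|\phi\|$ with $\eta$ small. Then $v=\iota^*\phi$ satisfies $\|\phi\|\le C\|v\|$ and $\|Qv\|\le C(\eta+\e^J)\|v\|$.
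\end{lem}

\begin{pf}
By \eqref{eq:coer}, $G=(L_\e+\Lambda\iota\iota^*)^{-1}$ is uniformly bounded. By construction $(L_\e+\Lambda\iota\iota^*)\cU T=\iota+O(\e^J)$. Hence $G\iota=\cU T+O(\e^J)$ and $I-\Lambda\iota^*G\iota=Q+O(\e^J)$. The first claim follows from the identity $\phi=\Lambda G\iota v+GL_\e\phi$. The second follows by applying $\iota^*$ to it.
\end{pf}

\noindent We record two consequences of the calculus. First, if $\Theta$ is microsupported where $q$ is invertible, then $\|\Theta v\|\le C\|Qv\|+O(\e^\infty)\|v\|$. We apply this to $[Q,\Theta]$, where $\Theta$ is a cutoff microlocally equal to $0$ or $I$ near each zero of $\det q$, and obtain
\begin{equation}\label{eq:cut}
 \|Q\Theta v\|\le C\|Qv\|+O(\e^\infty)\|v\| .
\end{equation}
Second, let $\pi$ be the orthogonal projection onto a subbundle $F\subset E$, and write $Q$ in blocks according to $F\oplus F^\perp$. Suppose that $q_{22}$ is invertible near a compact set $\Omega\subset T^*K$. Let $Q_{22}^{-1}$ be a microlocal inverse there, and put $\hat Q=Q_{11}-Q_{12}Q_{22}^{-1}Q_{21}$. For $v$ microlocalized in $\Omega$ we have, up to $O(\e^\infty)$,
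\begin{equation}\label{eq:schur}
 \hat Q\pi v=\pi Qv-Q_{12}Q_{22}^{-1}\pi^\perp Qv,\qquad \|v\|\le C\|\pi v\|+C\|Qv\| .
\end{equation}

\subsection{The low frequencies}

Let $F\subset E$ be the bundle $\ker\mathsf p(x,0)=\ker q(x,0)$. Let $\Delta_E$ be the Laplacian of a metric connection preserving $F$. Fix $\chi_0\in C_c^\infty([0,4))$ equal to $1$ on $[0,1]$, and put $\Theta_\delta=\chi_0(-\e^2\Delta_E/\delta^2)$. Notice that $\Theta_\delta(I-\Theta_{2\delta})=0$.

\begin{lem}\label{l:slow}
If $\delta$ is small, then $q$ is invertible for $0<|\xi|\le5\delta$. Moreover there is a linear functional $\ell$ such that
$$
 \|\Theta_{2\delta}v\|\le C\e^{-2}\|Qv\|+O(\e^\infty)\|v\|\qquad\hbox{whenever }\ell(v)=0 .
$$
\end{lem}

\begin{pf}
We construct $\hat Q$ on a fixed neighborhood of the zero section, and expand its symbol at $(\xi,\e)=(0,0)$ by Taylor's formula. This gives differential operators $D_j$ on $F$, of order at most $j$, such that
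\begin{equation}\label{eq:taylor}
 \|\hat Qw-(D_0+\e D_1+\e^2D_2)w\|\le C\e^3\|w\|_{H^3}.
\end{equation}

To identify them, we write \eqref{eq:jac} in the present variables, where $\cI_0$ and $\cI_1$ become bundle isomorphisms onto $F$. Let $v=\Pi\zeta$. Then $(P+\Lambda\Pi)\zeta=\Lambda v+\e^2\cI_1\fJ X+O(\e^3)$. On formal series with smooth coefficients, the leading term of $P+\Lambda\Pi$ is $\mathsf p(x,0)+\Lambda\Pi$. This is invertible on each fibre, and equals $\Lambda$ on $F$. Therefore $\zeta=\Lambda Tv+\e^2\Lambda^{-1}\cI_1\fJ X+O(\e^3)$, and so
$$
 Qv=\e^2\Lambda^{-1}\cI_1\fJ X+O(\e^3).
$$
By \eqref{eq:schur}, $\hat Q\pi v$ has the same expansion, while $\pi v=\cI_0X+O(\e)$. Since $X$ is arbitrary, we find successively $D_0=0$, $D_1=0$ and $D_2\cI_0=\Lambda^{-1}\cI_1\fJ$.

Thus $D_2$ is elliptic and has a one-dimensional kernel. The principal symbol of $\hat Q$ is that of $D_2$ plus $O(|\xi|^3)$, which proves the first claim. We also have
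$$
 \|w\|_{H^2}\le C\|D_2w\|\qquad\hbox{for }w\perp\ker D_2 .
$$
Take $w=\pi\Theta_{2\delta}v$, and let $\ell(v)$ be its component along $\ker D_2$. By the spectral theorem, $\e\|w\|_{H^3}\le C(\delta+\e)\|w\|_{H^2}$ with $C$ independent of $\delta$. For $\delta$ small, the error in \eqref{eq:taylor} can be absorbed, and we get $\|w\|_{H^2}\le C\e^{-2}\|\hat Qw\|$. We conclude by \eqref{eq:schur} and \eqref{eq:cut}.
\end{pf}

\noindent We fix such a $\delta$. The set $\Sigma=\{(x,\xi):\xi\neq0,\ \det q=0\}$ is then compact and contained in $\{|\xi|>5\delta\}$. We measure the distance from resonance by
$$
 \varrho=\inf\big\{\|Qv\|+\|\Theta_\delta v\|\ :\ \|v\|=1\big\}.
$$

\subsection{The contraction argument}

\begin{pro}\label{p:solve}
For every $\nu\ge3$ there is $\e_\nu>0$ with the following property. If $\e<\e_\nu$, $a$ is admissible and $\varrho\ge\e^\nu$, then $a$ is realized.
\end{pro}

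\begin{pf}
We take $J$ large in terms of $\nu$, $n$ and $p$. We claim that the spectral subspace of $L_\e$ for the interval $[-\e^{\nu+1},\e^{\nu+1}]$ has dimension at most one. Otherwise Lemma \ref{l:red} gives $v$ with $\|v\|=1$, $\ell(v)=0$ and $\|Qv\|\le C\e^{\nu+1}$. By Lemma \ref{l:slow}, $\|\Theta_{2\delta}v\|\le C\e^{\nu-1}$. The remainder $v'=(I-\Theta_{2\delta})v$ satisfies $\Theta_\delta v'=0$. So \eqref{eq:cut} gives $\e^\nu\|v'\|\le\|Qv'\|\le C\e^{\nu+1}$. This contradicts $\|v\|=1$.

We return to the real structure. By gauge invariance, $L_\e(i\psi_J)=iS_\e(\psi_J)=O(\e^J)$, while $\|\psi_J\|\ge c\e^{N/2}$. Hence the above subspace is spanned by a unit eigenfunction $e$, and $|\la e,i\psi_J\ra|\ge c\e^{N/2}$. Let $\pi_e$ be the projection onto $e^\perp$. Elliptic estimates on balls of radius $\e$ give
$$
 \|\phi\|_\infty\le C(\e^{-n/2}\|\phi\|+\|L_\e\phi\|_\infty).
$$
It follows that $\|L_\e^{-1}\pi_eh\|_*\le C\e^{-\nu-n-1}\|h\|_*$ for all $h$.

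Write $S_\e(\psi_J+\phi)=S_\e(\psi_J)+L_\e\phi+\mathcal N(\phi)$, and let $p'=\min\{1,p-1\}$. For $\phi_1,\phi_2$ in the unit ball of $L^\infty$,
$$
 \|\mathcal N(\phi_1)-\mathcal N(\phi_2)\|_*\le C(\|\phi_1\|_\infty+\|\phi_2\|_\infty)^{p'}\|\phi_1-\phi_2\|_* .
$$
If $p'J/2>\nu+n+1$, the map $\phi\mapsto-L_\e^{-1}\pi_e(S_\e(\psi_J)+\mathcal N(\phi))$ is therefore a contraction of the ball $\|\phi\|_*\le\e^{J/2}$. For its fixed point, $\psi=\psi_J+\phi$ satisfies $S_\e(\psi)=\mu e$ with $\mu\in\R$. Finally $0=\la S_\e(\psi),i\psi\ra=\mu\la e,i\psi\ra$, and $\la e,i\psi\ra\ne0$. Hence $\mu=0$.
\end{pf}

\section{Proof of Theorems \ref{t:main} and \ref{t:all}}\label{s:pf1}

Both theorems follow from a bound on the measure of the resonant parameters. For large momentum, some eigenvalues may increase with a parameter while others decrease. We separate the two kinds microlocally.

\subsection{The measure of the resonant set}

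\begin{lem}\label{l:weg}
Let $t$ be one of the parameters. Suppose that, at the base value of the parameters, where $t=t_0$, the form $\pa_tq$ is definite on $\ker q$ at each point of $\Sigma$. Then there is $t_1>0$ such that, for all $\nu$ and $C_1$,
$$
 \big|\{t:\ |t-t_0|\le t_1,\ \varrho\le C_1\e^\nu\}\big|\le C\e^{\nu-k}.
$$
The bound is uniform for the other parameters near their base value.
\end{lem}

\begin{pf}
Split $\Sigma=\Sigma^+\cup\Sigma^-$ according to the sign of the form. The two sets are compact, since limits of kernel vectors are kernel vectors. Choose cutoffs $\Theta^\pm$ equal to $I$ near $\Sigma^\pm$, with small microsupports disjoint from each other and from that of $\Theta_\delta$. Choose cutoffs $\Xi^\pm$ whose symbols $b^\pm\ge0$ equal $1$ on $\Sigma^\mp$ and on the zero section, and such that $\Xi^\pm\Theta^\pm=O(\e^\infty)$.

If $\Gamma$ is large, then $\pm\pa_tq+\Gamma b^\pm$ is positive definite on $\ker q$ at every point of $T^*K$. Since $q\to I$ and $\pa_tq\to0$ at infinity, by compactness there is $\Gamma'$ such that $\pm\pa_tq+\Gamma b^\pm+\Gamma'q^2\ge c>0$ everywhere. Put
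$$
 Q^\pm=Q\pm(t-t_0)\,\Gamma\,\Xi^\pm .
$$
By continuity and the G\aa rding inequality, for parameters near the base value and $\e$ small,
$$
 \pm\pa_tQ^\pm+\Gamma'(Q^\pm)^2\ge c/2 .
$$
The ordered eigenvalues of $Q^\pm$ below $\frac12$ are Lipschitz in $t$. Almost everywhere, their derivatives equal $\la\pa_tQ^\pm v,v\ra$ for some unit eigenvector $v$, see \cite{ka}. So each of them is monotone, with slope at least $c/4$ in absolute value, while it lies in a fixed neighborhood of $0$. Moreover $Q^\pm\ge I-C(1-\e^2\Delta_E)^{-1}$. By Weyl's law, at most $C\e^{-k}$ eigenvalues lie below $\frac12$. Hence the set of $t$ for which $Q^+$ or $Q^-$ has an eigenvalue of size $O(\e^\nu)$ has measure $O(\e^{\nu-k})$.

Now let $\varrho\le C_1\e^\nu$, and take a unit vector $v$ with $\|Qv\|+\|\Theta_\delta v\|\le2C_1\e^\nu$. The operator $I-\Theta^+-\Theta^--\Theta_\delta$ is microsupported where $q$ is invertible. So $\|\Theta^\pm v\|\ge\frac13$ for one of the two signs. By \eqref{eq:cut}, $\|Q^\pm\Theta^\pm v\|\le C\e^\nu$. Therefore $t$ belongs to the set just estimated.
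\end{pf}

\subsection{Proof of Theorem \ref{t:main}}

We write the admissible classes as $a=2\pi\e\sigma$, where $\sigma$ has integer periods. When $\e$ ranges in $[h/2,h]$ and $a$ in a bounded set, only $O(h^{-b})$ classes $\sigma$ occur.

(a) For $a=a_0$, the critical pair of $V+\tau W$ is $(K,\o)$ for all small $\tau$, and $\k^2$ is multiplied by $1+\tau$. So $(A,B)$ is divided by $1+\tau$. By Proposition \ref{p:ray} and \eqref{eq:der}, Lemma \ref{l:weg} applies with $t=\tau$. This determines $\cO$ and $\tau_0$.

Fix $\nu$. Consider the set of $(\e,\tau)\in[h/2,h]\times(-\tau_0,\tau_0)$ such that $\varrho\le\e^\nu$ for some admissible class in $\cO$. By Fubini's theorem its measure is $O(h^{\nu+1-k-b})$. Hence its section at $\tau$ has measure at most $h^{\nu-k-b}$, except for a set of $\tau$ of measure $O(h)$. We let $h=2^{-j}$ and apply the Borel--Cantelli lemma. For almost every $\tau$ and every integer $\nu$, the bound on the section holds for all large $j$. Proposition \ref{p:solve} now gives (a).

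(b) Put $\e=th$ and $a=ta'$, with $t$ near $1$ and $a'$ near $a_0$. We regard $Q$ as a semiclassical operator with small parameter $h$, depending on $(t,a')$. Its principal symbol is $q(x,t\xi)$, computed for the class $ta'$. By (T) and \eqref{eq:der}, Lemma \ref{l:weg} applies.

If $a'=2\pi h\sigma$, then $a=2\pi\e\sigma$ for all $t$. Summing over $\sigma$, we find that the values $\e\in[h,(1+t_1)h]$ for which $\varrho\le\e^\nu$ for some admissible class near $a_0$ have measure $O(h^{\nu+1-k-b})$. We sum over a geometric sequence of values of $h$ and apply Proposition \ref{p:solve}. Since $\nu$ is arbitrary, the exceptional set is negligible.

It remains to verify (T) in the two stated cases. If $\o=0$, then $A_t=t^2A_1$ and $B_t=0$, so $\pa_t\cL=2A_1>0$. If $k=1$ and $\o\ne0$, then $\o$ has no zeros by \eqref{eq:euler}, and we parameterize $K_a$ by $x=f/a\in\R/\Z$. For $\xi=\xi_1dx$ we get
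$$
 (A_t,B_t)=m_t(x)^2\,\big(\xi_1^2/a_0^2,\ \xi_1/a_0\big),
$$
where $m_t$ is the function $m$ of the class $ta_0$. This point moves along a ray, with non-zero speed if $\pa_am\ne0$. So (T) follows from Proposition \ref{p:ray}. \rule{2mm}{2mm}

\subsection{Proof of Theorem \ref{t:all}}

We may assume that all the pairs $(K_{a_j},\o_{a_j})$ are non-sonic and non-degenerate. Since $K_{a_j}\to K$, the $K_{a_j}$ have pairwise disjoint neighborhoods which do not meet $K$. In the $j$-th one we choose a function as in \eqref{eq:W} for the pair $(K_{a_j},\o_{a_j})$, and let $W_j$ be a small multiple of it. We take it so small that Lemma \ref{l:weg} applies, as in part (a) above, for all $\tau_j\in[-1,1]$ and all classes in a neighborhood $\cO_j$ of $a_j$. If $\cO_j$ is small, then for these classes $Q$ and $\varrho$ depend on $\tau$ only through $\tau_j$.

Fix $j$ and $\nu>2(k+b)$. Say that $\tau$ is \emph{bad at scale $h$} if, for some $\e\in[h/2,h]$, we have $\varrho\le\e^\nu$ both for an admissible class in $\cO_j$ and for an admissible class in $\cO_{j+1}$.

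For fixed $\sigma$, the operators $Q$ and $\Theta_\delta$ have derivatives $O(1/\e)$ with respect to $\e$. So $\varrho$ is Lipschitz in $\e$ with constant $O(1/h)$. Consider a grid in $[h/2,h]$ with $O(h^{-\nu})$ points and spacing $h^{\nu+1}$. If $\tau$ is bad, then $\varrho\le Ch^\nu$ for both integer classes at one point of the grid. (We apply Lemma \ref{l:weg} in slightly larger neighborhoods.) For a given grid point and given integer classes, these two events are independent, and each has probability $O(h^{\nu-k})$. Hence the probability that $\tau$ is bad at scale $h$ is
$$
 O\big(h^{-\nu}\,h^{-2b}\,h^{2(\nu-k)}\big)=O\big(h^{\nu-2(k+b)}\big).
$$
This is summable over dyadic values of $h$.

By the Borel--Cantelli lemma and Proposition \ref{p:solve}, the following holds for almost every $\tau$ and every $j$. For each sufficiently small $\e$, all admissible classes in one of the two sets $\cO_j$, $\cO_{j+1}$ are realized. There are admissible classes within $O(\e)$ of $a_j$ and of $a_{j+1}$. Moreover the pairs $(K_{a_j},\o_{a_j})$ are critical for every $\tau$, and they converge to $(K,\o)$. We conclude by letting $j\to\infty$ slowly as $\e\to0$. \rule{2mm}{2mm}

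\section{Proof of Theorem \ref{t:curves} and Corollary \ref{c:geo}}\label{s:pf2}

In this section $k=1$, and the curves are parameterized by $x\in\R/\Z$. We show that a resonance forces a quantization condition on one of the actions. Under our hypothesis, this cannot happen for many consecutive winding numbers.

\begin{lem}\label{l:bs}
Suppose that $m$ is regular along $K_{a_*}$. There are finite sets $\mathcal F_l^\pm\subset\C$, $l=1,\dots,r$, with the following property. Let $\e\to0$ and $a\to a_*$, with $\varrho\le\e^3$. Then
$$
 \min_{l,\pm}\ {\rm dist}\big(e^{\mp i\cS_l(a)/\e},\mathcal F_l^\pm\big)\to0 .
$$
\end{lem}

\begin{pf}
For $a$ near $a_*$, the set $\Sigma$ consists of $2r$ disjoint graphs $\xi=\pm\xi_l(x)$, with $\int_0^1\xi_l\,dx=\cS_l(a)$. As in the proof of Lemma \ref{l:weg}, we find $v$ microlocalized near one of them, with $c\le\|v\|\le C$ and $\|Qv\|\le C\e^3$. Suppose that this graph is $\xi=\xi_l(x)$; the other sign is treated in the same way.

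Along the graph, $\ker q$ is a smooth complex bundle $F$ over the circle. We choose a frame for it, smooth in $a$, and apply \eqref{eq:schur}. The section $w=\pi v$ satisfies $\|w\|\ge c$ and $\|\hat Qw\|\le C\e^3$. The principal symbol of $\hat Q$ vanishes on the graph. Its $\xi$-derivative there is $\pi(\pa_\xi q)\pi$, which is invertible by Lemma \ref{l:roots} (c) and \eqref{eq:der}. So this symbol equals $\xi-\xi_l(x)$ times an invertible matrix. Composing with a microlocal inverse of the latter, we get
$$
 (-i\e\pa_x-\xi_l)w+\e\,{\rm Op}(c_1)w=O(\e^2)\qquad\hbox{in }L^2,
$$
for a matrix symbol $c_1(x,\xi)$ independent of $\e$ and smooth in $a$.

In particular $(-i\e\pa_x-\xi_l)w=O(\e)$. Hence ${\rm Op}(c_1)w=c_1(x,\xi_l(x))w+O(\e)$, and
$$
 w'=\frac i\e\,\xi_l\,w-i\,c_1(x,\xi_l(x))\,w+O(\e)\qquad\hbox{in }L^2 .
$$
Let $\mathsf M_a(x)$ solve $\mathsf M_a'=-ic_1(x,\xi_l(x))\mathsf M_a$ with $\mathsf M_a(0)=I$. By variation of constants,
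$$
 w(x)=e^{\frac i\e\int_0^x\xi_l}\,\mathsf M_a(x)\,w(0)+O(\e)\qquad\hbox{uniformly on }[0,1].
$$
Thus $|w(0)|\ge c$, and periodicity gives $\det\big(e^{-i\cS_l(a)/\e}-\mathsf M_a(1)\big)=O(\e)$. We take for $\mathcal F_l^+$ the spectrum of $\mathsf M_{a_*}(1)$.
\end{pf}

\begin{pfn} {\sc of Theorem \ref{t:curves}}.
Let $a_*$ be one of the $a_j$, and let $d$ be the total number of elements of the sets $\mathcal F_l^\pm$. Let $\sigma$ be the integer part of $a_*/(2\pi\e)$, and consider the admissible classes $a^{(s)}=2\pi\e(\sigma+s)$ for $s=0,\dots,d$. We claim that, for every small $\e$, one of them has $\varrho\geq\e^3$.

Suppose this fails along a sequence $\e\to0$. By Lemma \ref{l:bs}, after passing to a subsequence, two indices $s\ne s'$ correspond to the same element of the same set $\mathcal F_l^\pm$. On the other hand,
$$
 \frac{\cS_l(a^{(s)})-\cS_l(a^{(s')})}{\e}\to2\pi(s-s')\,\cS_l'(a_*).
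$$
So $(s-s')\cS_l'(a_*)$ is an integer, which contradicts the irrationality of $\cS_l'(a_*)$.

By Proposition \ref{p:solve}, for every small $\e$ some class within $O(\e)$ of $a_j$ is realized. We conclude by letting $j\to\infty$ slowly as $\e\to0$.
\end{pfn}

\begin{pfn} {\sc of Corollary \ref{c:geo}}.
(a) In both cases $V^{\beta-1/2}$ is constant. So $\cE$ is a multiple of the functional for the potential $1$ and the metric $Vg$. Let $L$ be the length of $\gamma$ in this metric. The pair $(\gamma,c\sqrt Vds)$ is critical for every $c$, and it has $a=cL$ and constant $m=|c|/\sqrt{1+c^2}$.

Since $\gamma$ is a geodesic, $\fJ$ has no mixed terms. Its normal block is a non-zero multiple of $1-2\beta m^2$ times the Jacobi operator of $\gamma$. Its phase block is a non-zero multiple of $1-2(1-\beta)m^2$ times the second derivative. Thus the pair is non-degenerate whenever it is non-sonic. By complex conjugation we may assume $c\ge0$. On an interval of regular values,
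$$
 a=\frac{Lm}{\sqrt{1-m^2}},\qquad \cS_l=\frac{L\,\alpha_l(m)}{\sqrt{1-m^2}} .
$$

We claim that $\cS_l$ is not an affine function of $a$. Otherwise $\alpha_l(m)=c_1m+c_2\sqrt{1-m^2}$ on that interval. By the analytic Fredholm theorem, $\cL_m(c_1m+c_2\sqrt{1-m^2})$ then has a kernel for all $m\in(-1,1)$. If $c_2=0$, then $c_1\neq0$, and this contradicts Lemma \ref{l:roots} (a) at $m_0=0$. If $c_2\ne0$, then $c_2^2=\lambda_0$ and $|c_1m+c_2\sqrt{1-m^2}|=\alpha_1(|m|)$ for $m$ small. This forces $c_1=0$, and hence $\alpha_1^2=\lambda_0(1-m^2)<\lambda_0$ for small $m\neq0$. That contradicts Lemma \ref{l:roots} (b).

So each $\cS_l'$ is analytic and non-constant, and it is irrational outside a countable set. Theorem \ref{t:curves} therefore applies to a dense set of values of $c$. A diagonal argument gives all the other values, including the sonic ones.

(b) We first keep $\gamma$ fixed and solve only the equation $\o=\mathcal A\k^{2-2\beta}ds$. For $m<m_*$ the function $|\o|\mapsto\k^{2\beta-2}|\o|$ is increasing. So the solution is analytic in $a$ near $[-|a_0|,|a_0|]$, and it satisfies $m<m_*$ there. The corresponding action $\cS^\circ(a)$ is analytic and even. Also $\cS^\circ(a)>\cS^\circ(0)$ for $a\ne0$, because $\k>\sqrt V$ and $\alpha_1^2\ge\lambda_0$. Hence $\cS^\circ$ is not affine, and $\pa_a^{j}\cS^\circ(a_0)\ne0$ for some $j\ge2$.

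For the potential $V+\lambda D$ the given pair is still critical, and the second variation $\fJ_\lambda$ is obtained by adding $2\beta\lambda\k^{2\beta-2}$ to the normal block of $\fJ$. The phase block is invertible modulo constants. Eliminating the phase leaves a self-adjoint elliptic operator, bounded from below, plus $2\beta\lambda\k^{2\beta-2}$. So $\fJ_\lambda^{-1}$ is meromorphic in $\lambda$. On data bounded in $C^\infty$, its normal component is $O(1/\lambda)$ in $C^\infty$ as $\lambda\to+\infty$.

Write the critical pair of class $a$ as a variation $(\Phi_a,\varphi_a)$ of the given one, after adding a fixed form of class $a-a_0$ to $\o$. The derivatives of $(\Phi_a,\varphi_a)$ at $a_0$ are obtained recursively by applying $\fJ_\lambda^{-1}$, so they are meromorphic in $\lambda$. The parameter $\lambda$ enters the normal equation through $\lambda\Phi$ and $\lambda|\Phi|^2$. It enters the phase equation and the action only through $\lambda|\Phi|^2$. By induction, as $\lambda\to+\infty$ all the derivatives of $\Phi_a$ at $a_0$ are $O(1/\lambda)$, and those of $\varphi_a$ converge to the ones for fixed $\gamma$.

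Therefore $\pa_a^j\cS_1(a_0)$ is a meromorphic function of $\lambda$ which tends to $\pa_a^j\cS^\circ(a_0)\ne0$. For $\lambda$ outside a discrete set, the pair is non-degenerate and this derivative does not vanish. Then $\cS_1'$ is not constant in any neighborhood of $a_0$, so it takes irrational values arbitrarily near $a_0$. Theorem \ref{t:curves} applies.
\end{pfn}

\end{document}
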